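\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm,a4paper]{geometry}
\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\fN}{\mathfrak N}
\newcommand{\eps}{\varepsilon}

\title[A short proof of local smooth solvability]
{The relativistic Vlasov--Maxwell system\\
{\small A short proof of local smooth solvability}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cheverry and Ibrahim proved that the lifespan of a smooth solution to the three-dimensional
relativistic Vlasov--Maxwell system is bounded below in terms of the initial momentum support and of
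the $L^\infty\times W^{1,p}\times W^{1,p}$ norm of the data, for $3/2<p\le2$. We give a short proof.
The field is measured by its largest time integral along a curve whose speed stays below a fixed
$c<1$. In this norm the retarded wave operator is small on short time intervals, so the nonlinear
term can be absorbed. Neither the Radon transform, nor the explicit form of the kernels, nor the
conservation of energy is needed. The resulting lifespan is uniform with respect to the background charge.
\end{abstract}

\maketitle
\tableofcontents

\section{Main result}\label{s:main}

We write $C^n_c$ for the $C^n$ functions with compact support and $\|\cdot\|_q$ for the $L^q$ norm,
and we put $\|g\|_{W^{1,p}}=\|g\|_p+\|\nabla g\|_p$. Given an evolution equation and an initial state
$U_0$, let $T(U_0)\in(0,+\infty]$ be the lifespan of the $C^1$ solution. The following notion comes
from \cite{CI}.

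\begin{defi}[Local smooth solvability]
Let $\fN$ be a class of smooth data, endowed with a norm $\cN$. The equation is locally smoothly
solvable for $(\fN,\cN)$ if, for every $S_0\ge0$,
\[
T(\fN,\cN;S_0):=\inf\{T(U_0)\,;\ U_0\in\fN,\ \cN(U_0)\le S_0\}>0 .
\]
\end{defi}

\subsection{The Cauchy problem}
Set $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and $\nu=\nu(\xi)=\xi/\langle\xi\rangle$. The relativistic
Vlasov--Maxwell (RVM) system governs a density $f(t,x,\xi)\ge0$ and a field $K=(E,B)(t,x)$, where
$x,\xi\in\RR^3$. It reads
\begin{gather}
\partial_tf+\nu\cdot\nabla_xf+F\cdot\nabla_\xi f=0,\qquad F:=E+\nu\times B,\label{vlasov}\\
\partial_tE-\nabla\times B=-\int\nu f\,d\xi,\qquad \partial_tB+\nabla\times E=0,\label{maxwell}\\
\nabla\cdot E=\int f\,d\xi-\rho,\qquad\nabla\cdot B=0.\label{gauss}
\end{gather}
Here $\rho\in C^1_c(\RR^3;\RR_+)$ is a background charge which does not depend on time. The data
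$U_0=(f_0,K_0)=(f_0,E_0,B_0)$ are always assumed to satisfy \eqref{gauss}. For $P_0\ge0$, let
\begin{gather*}
\fN:=\bigl\{U_0\in C^1_c(\RR^6)\times C^2_c(\RR^3)\times C^2_c(\RR^3)\,;\
f_0(x,\xi)=0\text{ for }|\xi|>P_0\bigr\},\\
\cN(U_0):=\|f_0\|_\infty+\|E_0\|_{W^{1,p}}+\|B_0\|_{W^{1,p}} .
\end{gather*}
The radius of the momentum support is
\[
P(t):=\sup\{|\xi|\,;\ f(t,x,\xi)\ne0\text{ for some }x\},\qquad\sup\emptyset:=0 .
\]

\subsection{A lower bound for the lifespan}

\begin{theo}\label{main}
Let $P_0\ge0$ and $3/2<p<3$. There is $\delta>0$, depending only on $P_0$ and $p$, with the following
property. If $U_0\in\fN$ and $T>0$ satisfy
\begin{equation}\label{eps}
\eps(T):=T^2\,\|f_0\|_\infty+T^{2-3/p}\,\|\nabla K_0\|_p\le\delta,
\end{equation}
then $T(U_0)>T$, and $P\le P_0+2$ on $[0,T]$. In particular, the RVM system is locally smoothly
solvable for $(\fN,\cN)$, with
\begin{equation}\label{life}
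T(\fN,\cN;S_0)\ge\min\bigl\{(\delta/S_0)^{1/2},\,(\delta/S_0)^{p/(2p-3)}\bigr\}.
\end{equation}
\end{theo}

Local smooth solvability for $3/2<p\le2$ is the main theorem of Cheverry and Ibrahim
\cite[Theorem 2]{CI}. Since $\delta$ does not depend on $\rho$, the bound \eqref{life} holds whether
the background is fixed in advance or allowed to vary with the data.

\section{Detailed introduction}\label{s:intro}

We first recall the one result on the RVM system that is taken for granted
(Subsection \ref{ss:hist}). We then describe the earlier methods (Subsection \ref{ss:prev}) and
explain what changes here (Subsection \ref{ss:plan}).

\subsection{Historical background}\label{ss:hist}
The theory of $C^1$ solutions rests on the work of Glassey and Strauss \cite{GS}, which was revisited
in \cite{KS} and \cite{BGP}. We use it in the same form as \cite{CI}. Remark \ref{r:rho} explains why
the background makes no difference to it.

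\begin{theo}[Glassey--Strauss]\label{GS}
Each $U_0\in\fN$ gives rise to a unique $C^1$ solution on a maximal interval $[0,T(U_0))$. If
$T(U_0)$ is finite, then $P$ is unbounded on this interval.
\end{theo}

This criterion does not say how long $P$ remains bounded. The classical bound for $P$ goes through
$\|K(t)\|_\infty$, which $\cN(U_0)$ does not control even at $t=0$.

Global regularity for large $C^\infty$ data has recently been announced in \cite{OAI}, for one species
without background, by a much more elaborate argument. We do not use that result. As stated, it does not
contain Theorem \ref{main}: in the class $\fN$, Gauss's law with $\rho=0$ forces $f_0=0$.

\subsection{Previous approaches}\label{ss:prev}

\subsubsection{Integration along characteristics}
Pallard \cite{Pa} observed that the integral of the field along a particle path $X$ behaves better
than the field itself, and exploited this through the change of variables
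$(s,\omega)\mapsto X(s)+(s-r)\omega$. Luk and Strain \cite{LS} made the supremum of these integrals
into a continuation criterion. In both works the integrals are estimated by Lebesgue norms of $f$ and $K$.

\subsubsection{The Radon--Fourier analysis}
The proof in \cite{CI} starts from an exact formula for the energy gained by a particle, obtained by
means of the Radon transform and of oscillatory integrals. The singular weights in this formula are
analyzed one by one. The corresponding integrals are then bounded with Pallard's change of variables and
the conservation of energy, and a nonlinear Gr\"onwall inequality ends the argument. That analysis also
tracks the growth of the constants with $P$, and it is applied in \cite{CI} to weak solutions and to
strongly magnetized plasmas. We do not return to these applications.

\subsection{Plan and main idea}\label{ss:plan}
It is enough to show that $P$ cannot reach $P_0+2$ quickly. All constants may therefore depend on the
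momentum support, and the form of the kernels becomes irrelevant. In Section \ref{s:field}, one
integration by parts, due to \cite{GS}, gives (up to the field of the background)
\[
|K|\lesssim H+\|f_0\|_\infty\,Y|K| .
\]
Here $H$ is built from the data and $Y$ is the retarded inverse of the wave operator.

In Section \ref{s:mom}, we integrate this inequality along \emph{all} curves of speed at most $c<1$,
whether or not they are particle paths. This family of curves is invariant under translations, and
$Y$ is a superposition of translations with total mass at most $T^2/2$. The last term is thus absorbed
by the left side, and no Lebesgue norm of the solution has to be propagated, apart from
$\|f(t)\|_\infty=\|f_0\|_\infty$.

This way of closing the estimate, and the treatment of the background, are what we add to \cite{CI}.
The bound for $H$ (Lemma \ref{l:H}) follows their estimate of the homogeneous field, itself based on
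\cite{Pa}; we prove it in full. Norms in which time is integrated first are familiar for wave equations
with potentials: see Beceanu and Goldberg \cite{BG} for vertical lines, and Chen \cite{Ch} for
trajectories slower than light.

\section{A pointwise bound for the field}\label{s:field}

Let $(f,K)$ be the solution with data $U_0\in\fN$. On compact subintervals of $[0,T(U_0))$, it has
compact support in $x$ by finite speed of propagation, so $K$ is bounded there. The density $f$ is
constant along the characteristics
\begin{equation}\label{char}
\dot X=\nu(\Xi),\qquad\dot\Xi=F(t,X,\Xi).
\end{equation}
It follows that $P$ is continuous and that $0\le f\le m:=\|f_0\|_\infty$. We consider a time $T$ such that
\begin{equation}\label{boot}
0<T<T(U_0),\qquad P\le R:=P_0+2\quad\text{on }[0,T].
\end{equation}
From now on, the constants implied by $\lesssim$ depend only on $P_0$ and $p$.

For continuous functions $h(x)$ and $g(t,x)$, the spherical mean and the retarded integral are
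\begin{gather}
\cM_th(x):=\frac1{4\pi}\int_{\Sp}h(x+t\omega)\,d\omega,\notag\\
Yg(t,x):=\frac1{4\pi}\int_{|y|<t}g(t-|y|,x+y)\,\frac{dy}{|y|}
=\frac1{4\pi}\int_0^t\!\!\int_{\Sp}\tau\,g(t-\tau,x+\tau\omega)\,d\omega\,d\tau.\label{Y}
\end{gather}
We set
\[
\phi:=Y\rho,\qquad G:=(E-\nabla\phi,\,B),\qquad
H(t,\cdot):=\cM_t|K_0|+t\,\cM_t|\nabla K_0|+mt .
\]
Thus $\phi$ is the retarded potential of the background, and $G$ is the field with the contribution of
$\phi$ removed.

\begin{prop}[Field inequality]\label{p:field}
Under \eqref{boot}, we have $|G|\lesssim H+m\,Y|K|$ on $[0,T]\times\RR^3$.
\end{prop}

\subsection{Prerequisites}
By \eqref{maxwell} and \eqref{gauss}, in the sense of distributions,
\[
(\partial_t^2-\Delta)K=(\nabla\rho,0)+\int Q\,d\xi,\qquad
Q:=(-\nabla_xf-\nu\,\partial_tf,\ \nabla_xf\times\nu).
\]
The right side is continuous and $K$ is $C^1$, so Kirchhoff's formula applies (mollify in $x$ and
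pass to the limit). It gives
\begin{equation}\label{kirch}
K=K_h+(\nabla\phi,0)+Y\!\int Q\,d\xi,\qquad K_h:=\partial_t(t\,\cM_tK_0)+t\,\cM_tK_1,
\end{equation}
where $K_1:=\partial_tK(0,\cdot)=(\nabla\times B_0-\int\nu f_0\,d\xi,\,-\nabla\times E_0)$.
As for $\phi$, differentiating \eqref{Y} in $t$ and integrating by parts in $Y\nabla\rho$, we find
\begin{equation}\label{dphi}
\partial_t\phi=t\,\cM_t\rho,\qquad
4\pi\nabla\phi=t\int_{\Sp}\omega\,\rho(x+t\omega)\,d\omega
+\int_0^t\!\!\int_{\Sp}\omega\,\rho(x+\tau\omega)\,d\omega\,d\tau .
\end{equation}

\begin{rem}\label{r:rho}
The papers \cite{GS,BGP} are written with $\rho=0$. There the given field $K_h$ enters only through
its $C^1$ bounds on finite time intervals. By \eqref{kirch}, a background merely adds $(\nabla\phi,0)$
to $K_h$. By \eqref{dphi}, this given field has such bounds too, since $\rho\in C^1_c$.
\end{rem}

\subsection{Proof of Proposition \ref{p:field}}
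Since $|K_1|\lesssim|\nabla K_0|+m$, we have $|K_h|\lesssim H$. It remains to bound $Y\int Q\,d\xi$.

Fix $(t,x)$. Write $\omega=y/|y|$, and let $[g](y,\xi):=g(t-|y|,x+y,\xi)$ be the restriction of a
function $g$ to the backward light cone. The chain rule and the Vlasov equation, in which
$\nabla_\xi\cdot F=0$, give
\[
[\nabla_xf]=\nabla_y[f]+\omega\,[\partial_tf],\qquad
(1+\nu\cdot\omega)\,[\partial_tf]=-\nu\cdot\nabla_y[f]-\nabla_\xi\cdot[fF].
\]
As $1+\nu\cdot\omega>0$, each component of $[Q]$ has the form
\[
a(\omega,\xi)\cdot\nabla_y[f]+b(\omega,\xi)\,\nabla_\xi\cdot[fF],
\]
where $a$ and $b$ are smooth on $\Sp\times\RR^3$ and independent of the solution. We integrate the
first term by parts in $y$ and the second in $\xi$. A small sphere $|y|=r$ contributes $O(r)$, which
vanishes in the limit. The corresponding component of $4\pi Y\int Q\,d\xi$ is therefore
\[
t\int_{\Sp}\!\int\omega\cdot a\,f_0(x+t\omega,\xi)\,d\xi\,d\omega
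-\int_{|y|<t}\!\int\Bigl(\nabla_y\cdot\frac a{|y|}\Bigr)[f]\,d\xi\,dy
-\int_{|y|<t}\!\int\nabla_\xi b\cdot[fF]\,d\xi\,\frac{dy}{|y|}.
\]
Only $|\xi|\le R$ contributes. In this region $|a|+|\nabla_\xi b|\lesssim1$ and
$|\nabla_y\cdot(a/|y|)|\lesssim|y|^{-2}$, by compactness and homogeneity. Since $0\le f\le m$ and
$|F|\le2|K|$, the first two terms are $\lesssim mt$ in absolute value, and the third is
$\lesssim m\,Y|K|$. \qed

\section{The control of the momentum support}\label{s:mom}

\begin{prop}[Improved bound on the support]\label{p:mom}
There is $\delta=\delta(P_0,p)>0$ such that \eqref{boot} and $\eps(T)\le\delta$ imply
$P\le P_0+3/2$ on $[0,T]$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Assume \eqref{eps}. Suppose that the continuous function $P$ reaches $R$ on $[0,T]\cap[0,T(U_0))$,
and let $t_*>0$ be the first time at which it does. Since $\eps(t_*)\le\delta$,
Proposition \ref{p:mom} applied on $[0,t_*]$ gives $P(t_*)<R$, which is absurd. Hence $P<R$ on
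$[0,T]\cap[0,T(U_0))$, and Theorem \ref{GS} yields $T(U_0)>T$. Finally, \eqref{life} follows from
$\eps(T)\le\cN(U_0)\max(T^2,T^{2-3/p})$.
\end{proof}

The rest of the section proves Proposition \ref{p:mom}. We assume \eqref{boot} and write $\eps=\eps(T)$.

\subsection{A norm built on slow curves}
Let $c:=R/\sqrt{1+R^2}<1$. A \emph{slow curve} is a $C^1$ map $\gamma:[0,t]\to\RR^3$ with $t\le T$ and
$|\dot\gamma|\le c$. For $g$ bounded and continuous on $[0,T]\times\RR^3$, define
\[
\|g\|_*:=\sup_{\gamma\text{ slow}}\ \int_0^t|g(s,\gamma(s))|\,ds\ \le\ T\,\|g\|_\infty .
\]

\begin{lem}[Smallness of the retarded integral]\label{l:Y}
We have $\|Yg\|_*\le\frac12T^2\,\|g\|_*$.
\end{lem}

\begin{proof}
By \eqref{Y} and Fubini's theorem, with $r=s-\tau$,
\[
\int_0^t|Yg(s,\gamma(s))|\,ds\le\frac1{4\pi}\int_0^t\!\!\int_{\Sp}\tau
\Bigl(\int_0^{t-\tau}\bigl|g\bigl(r,\gamma(r+\tau)+\tau\omega\bigr)\bigr|\,dr\Bigr)d\omega\,d\tau .
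\]
The curve $r\mapsto\gamma(r+\tau)+\tau\omega$ is slow, so the inner integral is at most $\|g\|_*$.
\end{proof}

\subsection{The contributions of the data}

\begin{lem}[Control of $H$]\label{l:H}
We have $\|H\|_*\lesssim\eps$.
\end{lem}

\begin{proof}
Let $\gamma$ be slow, $h\in C^0_c(\RR^3)$ and $1<q<\infty$. The sphere with center $\gamma(s)$ and
radius $s$ moves outwards with normal speed $1+\omega\cdot\dot\gamma(s)\ge1-c$. Hence, by Jensen's inequality,
\begin{align*}
\frac d{ds}\int_{|x-\gamma(s)|<s}|h|^q\,dx
&=s^2\int_{\Sp}\bigl(1+\omega\cdot\dot\gamma(s)\bigr)\,|h(\gamma(s)+s\omega)|^q\,d\omega\\
&\ge4\pi(1-c)\,\bigl(s^{2/q}\,\cM_s|h|(\gamma(s))\bigr)^q .
\end{align*}
After integration in $s$, we see that $s^{2/q}\,\cM_s|h|(\gamma(s))$ has norm $\lesssim\|h\|_q$ in
$L^q(0,t)$. H\"older's inequality against $s^{k-2/q}$ then gives
\[
\int_0^ts^k\,\cM_s|h|(\gamma(s))\,ds\le C(c,k,q)\,T^{k+1-3/q}\,\|h\|_q
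\qquad\text{whenever }k+1-3/q>0 .
\]
We use this with $(h,k,q)=(|\nabla K_0|,1,p)$ and with $(h,k,q)=(|K_0|,0,p^*)$, where
$1/p^*=1/p-1/3$. In both cases the power of $T$ is $2-3/p>0$, and
$\|K_0\|_{p^*}\lesssim\|\nabla K_0\|_p$ by Sobolev's inequality. The term $mt$ of $H$ contributes $mT^2/2$.
\end{proof}

The next lemma serves only to make $\delta$ independent of $\rho$. For a fixed background, one could
simply add to $H$ the bound $2t\|\rho\|_\infty$ for $|\nabla\phi|$.

\begin{lem}[Control of the background]\label{l:phi}
On $[0,T]\times\RR^3$, we have
\[
\|\phi\|_\infty\le\|\partial_t\phi\|_*\lesssim\eps,\qquad
\bigl\|\,Y|\nabla\phi|\,\bigr\|_*\lesssim T^2\eps .
\]
\end{lem}

\begin{proof}
The first inequality holds because $\phi(0,\cdot)=0$ and constant curves are slow. Gauss's law at
$t=0$ gives $0\le\rho\lesssim m+|\nabla K_0|$. Thus $0\le\partial_t\phi=t\,\cM_t\rho\lesssim H$, and
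Lemma \ref{l:H} gives the second inequality. Next, \eqref{dphi} shows that
$|\nabla\phi|\le\partial_t\phi+\int_0^T\cM_\tau\rho\,d\tau$. The operator $Y$ is positive and commutes
with $\cM_\tau$, so
\[
Y|\nabla\phi|\le Y\partial_t\phi+\int_0^T\cM_\tau\phi\,d\tau\le Y\partial_t\phi+T\,\|\phi\|_\infty .
\]
The last inequality of the lemma now follows from Lemma \ref{l:Y} and the first two.
\end{proof}

\subsection{Proof of Proposition \ref{p:mom}}
Take the norm $\|\cdot\|_*$ in Proposition \ref{p:field} and use $|K|\le|G|+|\nabla\phi|$. The three
lemmas and the inequality $mT^2\le\eps$ give
\[
\|G\|_*\lesssim\eps+mT^2\bigl(\|G\|_*+\eps\bigr)\le\eps+\eps\,\|G\|_*+\eps^2 .
\]
The norm $\|G\|_*$ is finite, since $G$ is bounded on $[0,T]\times\RR^3$. If $\delta$ is small enough
in terms of $P_0$ and $p$, we conclude that $\|G\|_*\lesssim\eps$.

Let $(X,\Xi)$ be a characteristic on which $f\ne0$. By \eqref{boot} we have $|\Xi|\le R$, so $X$ is a
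slow curve. The magnetic force does no work, and \eqref{char} gives
\[
\frac d{ds}\bigl(\langle\Xi\rangle-\phi(s,X)\bigr)
=\nu(\Xi)\cdot(E-\nabla\phi)(s,X)-\partial_t\phi(s,X).
\]
For $t\le T$, Lemma \ref{l:phi} then yields
\[
|\Xi(t)|\le\langle\Xi(t)\rangle\le\langle\Xi(0)\rangle+\|G\|_*+\|\partial_t\phi\|_*+\|\phi\|_\infty
\le P_0+1+C\eps,
\]
with $C=C(P_0,p)$. Decreasing $\delta$ so that $C\delta\le1/2$, we obtain $P\le P_0+3/2$ on $[0,T]$. \qed

\end{document}
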